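# The symmetric Ehrhard inequality in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Livshyts conjectured an optimal form of Ehrhard's inequality for origin-symmetric convex sets, with round cylinders as extremals. We prove this conjecture in the plane, including its equality cases. We also prove it in every dimension for convex bodies of small Gaussian measure. The starting point is an exact planar form of Yang's raywise radial–tangential localization.

## 1. Introduction

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$. Eskenazis and Moschidis [EM] asked for the optimal increasing function $F$ such that
$$F\big(\gamma((1-t)K+tL)\big)\ge(1-t)F(\gamma(K))+tF(\gamma(L))\tag{1}$$
for all origin-symmetric convex sets $K,L\subset\mathbb R^n$ and all $t\in[0,1]$.

Let $R_k(a)$ be the radius for which the round cylinder $R_k(a)B_2^k\times\mathbb R^{n-k}$ has measure $a$, and put $\varphi_k=R_k''/R_k'$. In particular,
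$$\varphi_1=\sqrt{\pi/2}\;R_1e^{R_1^2/2},\qquad \varphi_2=(1-R_2^{-2})e^{R_2^2/2}.$$
If $F\in C^2$ satisfies (1) and $F'>0$, then testing on cylinders gives $F''/F'\le\varphi_k$ for every $k\le n$. Define $F_n$, up to affine normalization, by
$$F_n'>0,\qquad F_n''/F_n'=\min_{1\le k\le n}\varphi_k .$$

**Conjecture** (Livshyts [L, Conjecture 1]). *Inequality (1) holds with $F=F_n$.*

Every $F$ as above is a concave function of $F_n$, so the conjecture would imply all other inequalities of this form.

**Previous results.** Ehrhard [E] proved (1), without symmetry, with $F$ the inverse of the normal distribution function. Gardner and Zvavitch [GZ] asked about $F(a)=a^{1/n}$. Kolesnikov and Livshyts [KL] obtained $a^{1/(2n)}$, and Eskenazis and Moschidis [EM] obtained $a^{1/n}$ and a refinement of it. Livshyts [L] improved $F$ further. She also proved a local bound, in terms of the torsional rigidity and second moment of the body, which is attained on cylinders.

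None of these functions is $F_n$. The recently announced logarithmic Brunn–Minkowski inequality [O] is also strict on distinct concentric discs. To our knowledge, the conjecture was open in every dimension $n\ge2$, and was not known on any interval of measures.

The symmetric Gaussian *isoperimetric* problem was recently solved in the plane by E. Milman [M]. That is a different extremal problem, with a different transition between discs and strips; see [L].

**New results.**

**Theorem 1.** *Let $K,L\subset\mathbb R^2$ be closed origin-symmetric convex sets with measures in $(0,1)$, and let $0<t<1$. Then (1) holds with $F=F_2$, where $F_2(1)=+\infty$.*

*The equation $\varphi_1=\varphi_2$ has a unique root $a_*$, and one may take*
$$F_2(a)=\begin{cases}\sqrt{-2\log(1-a)},&a\le a_*,\\ c_1R_1(a)+c_2,&a\ge a_*,\end{cases}$$
*with $c_1,c_2$ chosen to make $F_2$ continuously differentiable. Equality holds exactly when $K=L$, or both sets are discs of measure at most $a_*$, or they are parallel strips of measure at least $a_*$.*

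Numerically $a_*\approx0.985$. No numerical computation is used in the proof.

**Theorem 2.** *For every $n\ge2$ there is $a_n>0$ with the following property. If $K,L\subset\mathbb R^n$ are origin-symmetric convex bodies and $\gamma((1-t)K+tL)<a_n$ for all $t\in[0,1]$, then (1) holds with $F=R_n$, and hence with $F=F_n$.*

We do not settle the conjecture for $n\ge3$ beyond Theorem 2.

**Method.** Yang [Y] found the best power $F(a)=a^q$ for non-symmetric bodies containing the origin. The idea there is to split the second variation into radial and tangential parts, and to reduce it to a max–min problem in which the body enters only through the lengths of its rays. In [Y] the rays decouple, so symmetry cannot be used.

In the plane we keep the tangential part exactly. The result is a saddle problem whose coefficients involve the radial function but none of its derivatives (Section 3). This lets us vary an arbitrary, possibly non-smooth, extremal body. Such a body solves an explicit oscillator equation (Section 4), and every non-circular solution is unstable (Sections 5 and 6). Excluding stationary ovals by their periods or by instability is in the spirit of [A] and [M]. Theorem 2 uses the freedom to choose the source in the Neumann problem, as in [KL, L, Y].

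## 2. Notation and tools

A *body* is an origin-symmetric compact convex set with nonempty interior. It is *smooth* if its boundary is $C^\infty$ with positive curvature. Smooth bodies are dense in the Hausdorff metric.

A *linear family* is a family of bodies $K_t$ whose support functions are affine in $t$. We write $\gamma',\gamma''$ for the derivatives of $\gamma(K_t)$ at $t=0$. Put $\mathcal Lu=\Delta u-\langle x,\nabla u\rangle$.

We use three known facts.

* **Prékopa's theorem.** Marginals of log-concave functions are log-concave. In particular, $\gamma'=0$ implies $\gamma''\le0$ for a linear family.
* **Poincaré inequality** [BL]. For $\gamma$ conditioned on a convex set, $\operatorname{Var}f\le\mathbb E|\nabla f|^2$.
* **Reilly bound** ([KM, KL]; see [Y, (2.1) and Lemma 3.1]). Let $K_t$ be a linear family of smooth bodies, and let $g$ be smooth and even with $\int_{K_0}g\,d\gamma=\gamma'$. Then there is a smooth even $u$ with $\mathcal Lu=g$ in $K_0$ and
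$$\gamma''\le\int_{K_0}\big(g^2-\|\nabla^2u\|_{\rm HS}^2-|\nabla u|^2\big)\,d\gamma.\tag{2}$$

In Sections 3–7 we take $n=2$.

## 3. The raywise saddle problem

Let $e_\theta=(\cos\theta,\sin\theta)$ and $e_\theta^\perp=(-\sin\theta,\cos\theta)$, and write $\oint=\frac1{2\pi}\int_0^{2\pi}d\theta$. The boundary of a body $K$ is the Lipschitz curve $x(\theta)=\rho(\theta)e_\theta$.

A *field* is a map $Z=be_\theta+\xi e_\theta^\perp$ with $b,\xi$ Lipschitz and $\pi$-periodic. With $I(\rho)=\int_0^\rho e^{-s^2/2}ds$, define
$$\ell(Z)=\oint\big[\rho e^{-\rho^2/2}b+I(\rho)\xi'\big],\qquad Q(Z)=\oint e^{-\rho^2/2}\big[(1-\rho^2)b^2+2b\xi'+\xi^2\big].\tag{3}$$
We also write $Q(\cdot,\cdot)$ for the associated symmetric bilinear form.

Call $Z$ *parallel* if $Z'=\omega x'$ for a bounded scalar function $\omega$. In that case, for small $|t|$, the curve $x+tZ$ is star-shaped, and each linear functional is maximal on it at the same parameters as on $x$. So these curves bound a linear family $K_t$. Every linear family of smooth bodies arises this way, by following boundary points with a fixed normal.

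Green's formula gives
$$\frac d{dt}\gamma(K_t)=\oint e^{-|x+tZ|^2/2}\det(Z,x'+tZ').$$
Here $\langle x,Z\rangle=\rho b$, $\det(Z,x')=\rho b-\rho'\xi$, and $\det(Z,Z')=b^2+\xi^2+b\xi'-b'\xi$. Differentiating and integrating by parts, we obtain
$$\gamma'=\ell(Z),\qquad\gamma''=Q(Z)\qquad\text{for parallel }Z.\tag{4}$$

Call $(c,W)$, with $c\in\mathbb R$ and $W=be_\theta+\xi e_\theta^\perp$ a field, a *critical pair* if $Q(W,\cdot)=c\,\ell(\cdot)$. Varying $b$ and $\xi$ separately shows that this means
$$b+\xi'=\rho A,\qquad b'-\xi=\rho'A,\qquad\text{where }A:=c+\rho b.\tag{5}$$
Equivalently,
$$W'=Ax',\qquad A=c+\langle x,W\rangle.\tag{6}$$
In particular, $W$ is parallel.

**Lemma 3.** *Every body $K$ has a unique critical pair with $\ell(W)=1$. Write $\Gamma(K)=c$. Then*
$$Q(Z)\le\Gamma(K)\,\ell(Z)^2$$
*for all parallel $Z$, with equality for $Z=W$. Moreover, $c,b,\xi,\xi'$ depend continuously on $K$ in the uniform norm.*

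*Proof.* Equation (6) is linear in the three parameters $(c,W(0))$, and $W(\pi)=-W(0)$ imposes two conditions. So a nonzero critical pair exists. For existence and uniqueness of the normalized pair, it suffices to show that $\ell(W)=0$ forces $(c,W)=0$.

Suppose $\ell(W)=0$. The family $K_t$ generated by $W$ then has $\gamma'=\gamma''=0$. Take $\psi\in C_c^\infty(\mathbb R^2)$, $M>\sup|\nabla\psi|^2$ and $\varepsilon\neq0$. The function
$$-|y|^2/2+\varepsilon t\psi(y)-\varepsilon^2Mt^2/2$$
is concave in $(t,y)$ for small $|t|$. By Prékopa's theorem, $f(t)=\int_{K_t}e^{\varepsilon t\psi-\varepsilon^2Mt^2/2}d\gamma$ is log-concave near $0$. We have
$$f'(0)=O(\varepsilon),\qquad f''(0)=2\varepsilon\oint\psi(x)e^{-\rho^2/2}\det(W,x')+O(\varepsilon^2).$$
Since $ff''\le f'^2$ for both signs of $\varepsilon$ and every $\psi$, it follows that $\det(W,x')=0$ a.e.

On a component of $\{W\ne0\}$, the field $W$ therefore has a constant direction $e$, and $x$ runs along a segment parallel to $e$. Since $W(\theta+\pi)=-W(\theta)$, the component is a bounded interval. Put $s=\langle x,e\rangle$ and $W=w(s)e$. Then (6) gives $\frac d{ds}(we^{-s^2/2})=ce^{-s^2/2}$. As $w$ vanishes at both ends, $c=0$ and $w=0$, a contradiction. Hence $W=0$, and then $c=0$.

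If $Z$ is parallel, so is $Z_0=Z-\ell(Z)W$, and $\ell(Z_0)=0$. By (4) and Prékopa's theorem, $Q(Z)-c\,\ell(Z)^2=Q(Z_0)\le0$.

Finally, let $K_j\to K$. Then $x_j\to x$ uniformly, and $x_j'\to x'$ weak-$*$ in $L^\infty$. Normalize the critical pairs by $|c_j|+|W_j(0)|=1$. By Gronwall's lemma the $W_j$ are uniformly Lipschitz, and every subsequential limit is a nonzero critical pair of $K$. By (5), $\xi_j'$ also converges uniformly along such a subsequence. Renormalizing and using uniqueness proves continuity. ∎

For a disc of measure $a$, the field $W$ is a constant multiple of $e_\theta$, and $\Gamma=-\varphi_2(a)$. Our aim is to maximize $\Gamma$ at fixed measure.

For a critical pair, put
$$P=A^2+|W|^2,$$
regarded also as a function on the plane that is constant on rays.

**Lemma 4.** *Let $(c,W)$ be the normalized pair of $K$. As $\tilde K\to K$,*
$$\Gamma(\tilde K)-\Gamma(K)=-\int(c^2+P)(1_{\tilde K}-1_K)\,d\gamma+o\big(\gamma(\tilde K\triangle K)\big).$$

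*Proof.* Mark the objects belonging to $\tilde K$ with tildes. Testing each critical pair against the other gives
$$\tilde c-c=(\tilde Q-Q)(W,\tilde W)-\tilde c\,(\tilde\ell-\ell)(W)-c\,(\tilde\ell-\ell)(\tilde W).$$
The integrands in (3) depend smoothly on $\rho$ and do not involve $\rho'$. Whenever $b+\xi'=\rho A$ with $A=c+\rho b$, direct differentiation gives
$$\partial_\rho\Big\{e^{-\rho^2/2}\big[(1-\rho^2)b^2+2b\xi'+\xi^2-2c\rho b\big]-2cI(\rho)\xi'\Big\}=-\rho e^{-\rho^2/2}(c^2+P).\tag{7}$$
The uniform convergence in Lemma 3 now gives the claim, with error $o(\|\tilde\rho-\rho\|_{L^1})$. ∎

**Lemma 5.** *If $\gamma(K_j)\to a\in(0,1)$ and $\operatorname{diam}K_j\to\infty$, then $\limsup\Gamma(K_j)\le-\varphi_1(a)$.*

*Proof.* By continuity we may take the $K_j$ smooth. Passing to a subsequence and rotating, we may assume that $\Gamma(K_j)\to\Gamma_\infty\in(-\infty,+\infty]$, and that $K_j$ converges locally to the strip $S=\{|x_1|\le s\}$ with $s=R_1(a)$.

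Apply (2) with $g=1$ to the family generated by $\gamma(K_j)W_j$. The resulting fields $\nabla u_j$ have bounded energy. A subsequence converges weakly in $H^1_{\rm loc}(\operatorname{int}S)$ to an odd vector field $Y$ with
$$\operatorname{div}Y-\langle x,Y\rangle=1,\qquad a^2\Gamma_\infty\le a-\int_S\big(\|DY\|_{\rm HS}^2+|Y|^2\big)d\gamma .$$
Let $\phi$ be the one-dimensional Gaussian density, and put $v(y)=\int Y_1(y,z)\phi(z)\,dz$. Then $v$ is odd, and Gaussian integration by parts in $z$ gives $v'-yv=1$. Hence
$$2v(s)\phi(s)=a,\qquad (1-v'^2-v^2)\phi=-(yv^2\phi)'.$$
By Jensen's inequality,
$$a^2\Gamma_\infty\le\int_{-s}^s(1-v'^2-v^2)\phi\,dy=-\frac{a^2s}{2\phi(s)}=-a^2\varphi_1(a).\qquad∎$$

## 4. The equation of a maximizer

In Sections 4–6, $K$ maximizes $\Gamma$ among bodies of measure $a$. We shall show that $K$ is a disc.

**Lemma 6.** *$P$ is constant.*

*Proof.* Define $\lambda$ by $\oint(P-\lambda)\rho^2e^{-\rho^2/2}=0$.

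Let $x_0$ be an exposed point of $K$. Cut off two opposite caps shrinking to $\pm x_0$, of total measure $\varepsilon$. Restore the measure by a dilation with factor $1+O(\varepsilon)$. Since the measure is unchanged, we may replace $c^2+P$ by $P-\lambda$ in Lemma 4. By the choice of $\lambda$, the dilation contributes $o(\varepsilon)$. Maximality gives
$$0\ge(P(x_0)-\lambda)\varepsilon+o(\varepsilon).$$
Thus $P\le\lambda$ at exposed points, and by Straszewicz's theorem at all extreme points.

On a boundary segment with unit direction $e$, put $s=\langle x,e\rangle$ and $w=\langle W,e\rangle$. By (6), $w_s=A$ and $A_s=w+sA$, while the other component of $W$ is constant. Hence
$$P_{ss}=4A_s^2+6A^2\ge0.$$
So $P\le\lambda$ on all of $\partial K$. Since $\lambda$ is a weighted mean of $P$, we get $P\equiv\lambda$. ∎

From now on, rescale $(c,W)$ so that $P\equiv1$. Then $\Gamma(K)=c/\ell(W)$.

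**Regularity.** Put $\mathbf n=2W+Ax$. By (6),
$$0=P'=2A\langle\mathbf n,x'\rangle=2e^{\rho^2/2}\big(A^2e^{-\rho^2/2}\big)'.$$
If $A\equiv0$, then $W$ is constant and odd, hence zero, which is impossible. After changing the sign of the pair if necessary, we therefore have
$$A=Ce^{\rho^2/4}\quad\text{with }C>0,\qquad\langle\mathbf n,x'\rangle=0.$$

By convexity and symmetry, $\det(x'(\sigma),x'(\theta))\ge0$ for $\theta-\pi<\sigma<\theta$. Since $2W(\theta)=\int_{\theta-\pi}^\theta Ax'\,d\sigma$, this gives
$$\det(W,x')\ge(\min A)\det(x,x')=(\min A)\rho^2>0.\tag{8}$$
In particular $\ell(W)>0$. Also, $\mathbf n$ is a.e. an outer normal of length bounded below, so its radial component $2b+A\rho$ is bounded below by a positive constant. The orthogonality relation becomes
$$\rho'=-\frac{2\rho\xi}{2b+A\rho}.$$
Together with (5), this is a smooth autonomous system for $(\rho,b,\xi)$. Moreover,
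$$\langle\mathbf n',x'\rangle=3A|x'|^2+\tfrac12A\langle x,x'\rangle^2>0.$$
Thus $K$ is smooth, with positive curvature.

Put $r=-c$. At a minimum of $\rho$, which is also a minimum of $A$, (8) gives $A+r=\rho b>0$. Hence $A+r>0$ and $b>0$ everywhere.

**An oscillator.** Since $P=1$, we can write
$$A=\sin\alpha,\qquad W=\cos\alpha\;e_\tau,\qquad x=p\,e_\tau+y\,e_\tau^\perp,\tag{9}$$
with $0<\alpha<\pi/2$ and $|\tau-\theta|<\pi/2$. By (6) and (8), $\tau$ is a smooth increasing parameter, and $\tau(\theta+\pi)=\tau(\theta)+\pi$. Denoting $\tau$-derivatives by dots, (6) is equivalent to
$$p=\frac{r+\sin\alpha}{\cos\alpha},\qquad y=\dot p+\dot\alpha,\qquad\dot y+p=\cot\alpha .$$
So $h=p+\alpha$ satisfies $y=\dot h$ and
$$\ddot h+h=G(h),\qquad\text{where}\quad h=\alpha+\frac{r+\sin\alpha}{\cos\alpha},\quad G=\alpha+\cot\alpha.\tag{10}$$
This defines $G$ as a smooth function of $h$ on the range where $0<\alpha<\pi/2$ and $r+\sin\alpha>0$. Indeed, with $s=\cos\alpha$ and $D=2+rA-A^2=2s^2+A(r+A)>0$,
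$$\frac{dh}{dA}=\frac D{s^3},\qquad G'(h)=-\frac{s^4}{A^2D}<0.\tag{11}$$

**Assume that $K$ is not a disc.** Then $h$ is a nonconstant $\pi$-periodic solution of (10). Rotate so that it is minimal at $\tau=0$. Then $h$ is even, and its half-period is $T=\pi/(2k)$ for an integer $k\ge1$. We have $\dot h>0$ on $(0,T)$ and $\ddot h(0)>0>\ddot h(T)$. By (9),
$$\xi=-\dot h\cos\alpha/\rho,\qquad\text{and }\theta=\tau\text{ wherever }\dot h=0.\tag{12}$$

## 5. Analysis of the oscillator

In this section primes denote derivatives with respect to $h$. Let
$$\mathcal Jf=\ddot f+(1-G'(h))f,$$
so that $\mathcal J\dot h=0$. For $m\in\mathbb R$, put
$$\kappa_m(h)=3(G-m)+(h-m)G',$$
$$f_1=(h-m)\cos2\tau-\dot h\sin2\tau,\qquad f_2=(h-m)\sin2\tau+\dot h\cos2\tau .$$
Using (10), one computes
$$\mathcal Jf_1=-\kappa_m(h)\cos2\tau,\qquad\mathcal Jf_2=-\kappa_m(h)\sin2\tau.\tag{13}$$
Multiplying the second identity by $\dot h$ and integrating by parts gives
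$$\int_0^T\kappa_m\,\dot h\sin2\tau\,d\tau=\ddot h(T)\,(h(T)-m)\sin2T.\tag{14}$$
This is an identity of Kazdan–Warner type, as in the centro-affine Minkowski problem [CW].

**Lemma 7.** *We have $r>1$. Consequently $\rho>1$ and $\Gamma(K)<0$.*

*Proof.* Put $\beta=\pi/2-\alpha$, so that $s=\sin\beta$ and $A=\cos\beta$. We have $\beta>s$ and $s-\beta A=\int_0^\beta\sigma\sin\sigma\,d\sigma>s^3/3$. Therefore
$$G-\frac\pi2>\frac{s^3}{3A},\qquad h-\frac\pi2<\frac{r+A-s^2}{s}.$$
By (11),
$$\kappa_{\pi/2}>\frac{s^3}{A}-\frac{s^3(r+A-s^2)}{A^2D}=\frac{s^5(1+A-r)}{A^2D}.$$
If $r\le1$, the left side of (14) with $m=\pi/2$ is positive. The right side is nonpositive, because $\ddot h(T)<0$ and $h(T)>G(h(T))>\pi/2$. Hence $r>1$. Finally, $\rho\ge p>r$ and $\Gamma(K)=-r/\ell(W)$. ∎

**Lemma 8.** *We have $G''>0$. For every $m$, the value of $\kappa_m$ at any local minimum is positive.*

*Proof.* Since $r>1$, the variable $A$ ranges over $(0,1)$, and $D>1$. Put $N=(-G')^{-1/4}$ and $E=4+3rA+rA^3$. From (11),
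$$N'=\tfrac14A^{-1/2}D^{-7/4}E>0,$$
so $G''>0$. A second differentiation gives
$$4ADE\,\frac{d\log N'}{dA}=U(A):=16(4A^2-1)+4rA(A^4+14A^2-6)+3r^2A^2(A^2-5).$$
Term by term, we see that $U<0$ on $(0,\frac12]$ and that $U/A^2$ is strictly increasing.

Define
$$H=h+\frac{4G'}{G''}=h-\frac N{N'}=\alpha+\frac{r+A-4AD^2/E}{s},\qquad\Omega=3(G-H)+(h-H)G'.$$
Then
$$\kappa_m'=G''\,(H-m),\qquad H'=\frac{NN''}{N'^2},\qquad\Omega'=-(3+G')H'.$$
In particular, $H'$ has the sign of $U$. The expression $r+A-4AD^2/E$ is smooth in $A$ and vanishes at $A=1$. So as $A\to1$ we have $H\to\pi/2$, $G\to\pi/2$ and $(h-H)G'=O(s^3)$. Thus $\Omega\to0$.

At a local minimum $h_1$ of $\kappa_m$ we have $H=m$ and $H'\ge0$. So $\kappa_m(h_1)=\Omega(h_1)$, and $U\ge0$ at this point. For all $h>h_1$ it follows that $H'>0$ and $A>\frac12$, and hence $-G'<\frac94$ by (11). Thus $\Omega$ decreases strictly to $0$ on $[h_1,\infty)$, and $\Omega(h_1)>0$. ∎

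Let $h_\varepsilon$ solve (10) with $h_\varepsilon(0)=h(0)-\varepsilon$ and $\dot h_\varepsilon(0)=0$. Its half-period $T_\varepsilon$ is smooth in $\varepsilon$, since $\ddot h(T)\neq0$.

**Lemma 9.** *If $T=\pi/2$, then $\partial_\varepsilon T_\varepsilon|_{\varepsilon=0}<0$.*

*Proof.* Let $z=\partial_\varepsilon h_\varepsilon|_{\varepsilon=0}$. Then $\mathcal Jz=0$, $z(0)=-1$ and $\dot z(0)=0$. Since $\dot z(T)+\ddot h(T)\,\partial_\varepsilon T_\varepsilon|_{\varepsilon=0}=0$, we must show that $\dot z(T)<0$.

*Step 1: two comparisons.* The function $w=\ddot h\sin2\tau-2\dot h\cos2\tau$ vanishes at $0$ and $T$, and
$$\dot w=(3+G')\dot h\sin2\tau.$$
As $3+G'(h(\tau))$ is strictly increasing, $w<0$ on $(0,T)$. Thus $\dot h/\sin2\tau$ is strictly decreasing, and
$$\ddot h(0)>-\ddot h(T)>0,\qquad\ddot h<0\ \text{ on }[\pi/4,T].\tag{15}$$

The function $\ddot h\cos\tau+\dot h\sin\tau$ vanishes at $T$ and has derivative $G'\dot h\cos\tau<0$. So $\ddot h>-\dot h\tan\tau$ on $(0,T)$. Using this on $(0,\pi/4)$, where $\tan\tau<2\tan2\tau$, and (15) on $[\pi/4,T)$, we obtain
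$$\ddot h\cos2\tau+2\dot h\sin2\tau>0\quad\text{on }(0,T).\tag{16}$$

*Step 2: the choice of $m$.* By (15), there is $m<h(0)$ with
$$\ddot h(0)(h(0)-m)+\ddot h(T)(h(T)-m)=0.$$
The left side equals $\int_0^T\dot h\,\mathcal Jf_1\,d\tau$. Write $\kappa(\tau)=\kappa_m(h(\tau))$. By (13) and (14),
$$\int_0^T\kappa\,\dot h\,S\,d\tau=0\qquad\text{for all }S\in\operatorname{span}(\cos2\tau,\sin2\tau).\tag{17}$$

By Lemma 8, $\kappa$ is strictly positive between any two points of $[0,T]$ where it is nonnegative. By (17) with $S=\sin2\tau$, the set $\{\kappa\ge0\}$ is therefore a nondegenerate interval $[\tau_1,\tau_2]$, with $\kappa>0$ in its interior. If $\tau_1=0$, then $S=\sin2(\tau-\tau_2)$ contradicts (17). If $\tau_2=T$, then $S=\sin2(\tau-\tau_1)$ does. So $0<\tau_1<\tau_2<T$.

*Step 3: concavity.* The Wronskian $\dot h\dot z-\ddot hz$ is the constant $\ddot h(0)$. Hence $\Psi=z\cos2\tau/\dot h$ satisfies, by (16),
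$$\ddot\Psi+4\Psi=-\frac{2\ddot h(0)}{\dot h^3}\big(\ddot h\cos2\tau+2\dot h\sin2\tau\big)<0\quad\text{on }(0,T).$$
Equivalently, $\Psi/\sin2\tau$ is a strictly concave function of $\cot2\tau$.

Let $S\in\operatorname{span}(\cos2\tau,\sin2\tau)$ agree with $\Psi$ at $\tau_1$ and $\tau_2$. By concavity, $\Psi-S$ has the same sign as $\kappa$. By (17) and (13),
$$0<\int_0^T\kappa\dot h(\Psi-S)\,d\tau=\int_0^T\kappa z\cos2\tau\,d\tau=-\int_0^Tz\,\mathcal Jf_1\,d\tau=-\dot z(T)\,(h(T)-m).$$
The last equality uses $\dot f_1(0)=\dot f_1(T)=0$ and $f_1(T)=-(h(T)-m)$. Since $h(T)>m$, we get $\dot z(T)<0$. ∎

## 6. Non-circular solutions are unstable

**Proposition 10.** *A body maximizing $\Gamma$ at fixed measure is a disc.*

*Proof.* We keep the assumption that $K$ is not a disc and derive a contradiction.

*Step 1: the second variation.* Since $\rho>1$, the integrand of $Q+2r\ell$ is strictly concave in $b$ on each ray. Its maximum is at $b=(\xi'+r\rho)/(\rho^2-1)$. Adding a multiple of the measure to this maximum gives
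$$\Lambda(\rho,\xi,\xi')=e^{-\rho^2/2}\Big[\frac{(\xi'+r\rho)^2}{\rho^2-1}+\xi^2\Big]+2rI(\rho)\xi'+(1+r^2)\big(1-e^{-\rho^2/2}\big).$$
With this $b$, $A=\rho b-r$ and $P=A^2+b^2+\xi^2$, identity (7) gives
$$\Lambda_\rho=\rho e^{-\rho^2/2}(1-P).\tag{18}$$
So the Euler–Lagrange equations of $\Lambda$ in $\xi$ and $\rho$ are, respectively, (5) with $c=-r$, and $P=1$.

For a body $\tilde K$ near $K$, scale its critical pair so that $c=-r$. Then $\ell(W)=-r/\Gamma(\tilde K)$. Since $\Lambda$ is strictly convex in $(\xi,\xi')$,
$$\mathcal E(\tilde\rho):=\min_\xi\oint\Lambda(\tilde\rho,\xi,\xi')=-\frac{r^2}{\Gamma(\tilde K)}+(1+r^2)\gamma(\tilde K),$$
where the minimum is over $\pi$-periodic $H^1$ functions. Hence $K$ locally maximizes $\mathcal E$ among bodies of measure $a$.

The minimization is quadratic and coercive, so $\mathcal E$ is a smooth function of $\tilde\rho\in C^0$. By (18), its first derivative vanishes at $\rho$. Its second derivative there is
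$$q(\eta)=\min_\zeta\oint\big[\mu\eta^2+2\eta(\beta_1\zeta'+\beta_0\zeta)+d_1\zeta'^2+d_0\zeta^2\big].$$
The coefficients are the second derivatives of $\Lambda$:
$$d_0=2e^{-\rho^2/2},\qquad d_1=\frac{d_0}{\rho^2-1},\qquad\beta_0=-d_0\rho\xi,$$
$$\beta_1=-d_1\rho(b+\rho A)<0,\qquad\mu=d_1\rho\big[2Ab+\rho(A^2+b^2)\big]>0.$$
They satisfy
$$\beta_1^2-\mu d_1=d_1^2\rho(\rho^2-1)A(2b+\rho A)>0.\tag{19}$$

Let $\eta$ be smooth and $\pi$-periodic, with $\oint\rho e^{-\rho^2/2}\eta=0$. Since $K$ has positive curvature, $\rho+\varepsilon\eta$ is the radial function of a body for small $\varepsilon$. A dilation by $1+O(\varepsilon^2)$ restores the measure, so $q(\eta)\le0$. The form $q$ is continuous on $L^2$, so it is nonpositive on a hyperplane of the $\pi$-periodic $L^2$ functions.

It therefore suffices to find a two-dimensional space on which $q$ is positive definite. We use even functions $\eta$, specified on $[0,\pi/2]$. Since $\rho,b$ are even and $\xi$ is odd, the minimizing $\zeta$ is odd. It is the unique solution in $H_0^1(0,\pi/2)$ of
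$$(\beta_1\eta+d_1\zeta')'=\beta_0\eta+d_0\zeta,\tag{20}$$
and
$$\frac\pi2\,q(\eta)=\int_0^{\pi/2}(\mu\eta+\beta_1\zeta'+\beta_0\zeta)\,\eta\,d\theta.\tag{21}$$

*Step 2: a Jacobi field.* Call a smooth pair $(\hat\eta,\hat\zeta)$ on $[0,\pi/2]$ a *Jacobi field* if it solves the linearized Euler–Lagrange equations. These are (20), with no boundary condition, and
$$\mu\hat\eta+\beta_1\hat\zeta'+\beta_0\hat\zeta=0.\tag{22}$$
We claim there is a Jacobi field with $\hat\zeta\not\equiv0$ such that $\hat\zeta$ vanishes at both ends of a nondegenerate interval $J\subsetneq[0,\pi/2]$.

If $k\ge2$, take $(\rho',\xi')$. By (12), $\xi$ vanishes at $0$, $T$ and $2T\le\pi/2$, so Rolle's theorem applies.

If $k=1$, insert $h_\varepsilon$ into (9), and parametrize the resulting arcs by their polar angle. This gives solutions $(\rho_\varepsilon,\xi_\varepsilon)$ of (5), with $c=-r$ and $P=1$, on a neighbourhood of $[0,\pi/2]$. Their derivative at $\varepsilon=0$ is a Jacobi field.

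By (12), $\xi_\varepsilon(0)=\xi_\varepsilon(T_\varepsilon)=0$ and $\xi'(\pi/2)>0$. Lemma 9 then gives
$$\hat\zeta(0)=0,\qquad\hat\zeta(\pi/2)>0.$$
At $\theta=0$ we have $\xi_\varepsilon'=\rho A-b=p\sin\alpha-\cos\alpha$. This expression has positive derivative in $\alpha$, and $\partial_\varepsilon\alpha<0$ at that point. So $\hat\zeta'(0)<0$, and $\hat\zeta$ has a zero in $(0,\pi/2)$. This proves the claim.

Put $\Pi=\beta_1\hat\eta+d_1\hat\zeta'$. By (19), (20) and (22), the pair $(\hat\zeta,\Pi)$ solves a regular homogeneous linear first-order system. Hence $\Pi\ne0$ at the endpoints of $J$.

*Step 3: two positive directions.* Let $\eta_0>0$ solve $(\beta_1\eta_0)'=\beta_0\eta_0$ on $[0,\pi/2]$. By (20), its minimizer is $\zeta=0$.

Put $\zeta_1=\hat\zeta\,1_J$. Define $\eta_1=\hat\eta$ on $J$. On each component of $J^c=[0,\pi/2]\setminus J$, let $\eta_1$ be the multiple of $\eta_0$ that makes $\beta_1\eta_1+d_1\zeta_1'$ continuous. These multiples are nonzero, because $\Pi\neq0$ at the endpoints of $J$. The pair $(\eta_1,\zeta_1)$ solves (20) weakly, so $\zeta_1$ is the minimizer for $\eta_1$.

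By (22) and integration by parts,
$$\int_J\mu\eta_0\eta_1=-\int_J\eta_0(\beta_1\hat\zeta'+\beta_0\hat\zeta)=0.$$
Formula (21) now gives
$$\frac\pi2\,q(s_0\eta_0+s_1\eta_1)=s_0^2\int_J\mu\eta_0^2+\int_{J^c}\mu\,(s_0\eta_0+s_1\eta_1)^2.$$
This is positive for all $(s_0,s_1)\ne(0,0)$, contradicting Step 1. ∎

## 7. Proof of Theorem 1

**The crossing point.** Put $s=R_1(a)$, $R=R_2(a)$ and $m_k=\int_0^\infty y^ke^{-sy-y^2/2}dy$. Then
$$(1-a)\varphi_1=1-m_1,\qquad(1-a)\varphi_2=1-R^{-2}.$$
So $\varphi_1-\varphi_2$ has the sign of $d(s)=1/m_1-R^2$. We have
$$d'(s)=\frac{m_2}{m_1^2}-\frac2{m_0}\le0,$$
by the classical inequality $m_0m_2\le2m_1^2$ for log-concave functions on a half-line [B]. Also, $d$ is analytic, $d(0)=1$, and $d(s)=-2\log s+O(1)$ as $s\to\infty$. Hence there is a unique $a_*$ with $\varphi_2<\varphi_1$ below it and $\varphi_2>\varphi_1$ above it. This gives the formula for $F_2$.

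**The local inequality.** Put $\varphi=\min(\varphi_1,\varphi_2)$. Take a maximizing sequence for $\Gamma$ among bodies of measure $a$. If the diameters are unbounded, Lemma 5 gives $\sup\Gamma\le-\varphi_1(a)$. Otherwise a subsequence converges to a maximizer, by Blaschke's selection theorem and Lemma 3. Proposition 10 then gives $\sup\Gamma=-\varphi_2(a)$. In both cases,
$$\Gamma(K)\le-\varphi(\gamma(K))\quad\text{for every body }K.\tag{23}$$
A body attaining equality is a maximizer, hence a disc, and its measure is at most $a_*$.

**Two bodies.** Let $K_t=(1-t)K+tL$ and $f(t)=F_2(\gamma(K_t))$. For smooth $K,L$, Lemma 3 and (23) give
$$f''\le\frac{\Gamma(K_t)+\varphi(\gamma(K_t))}{F_2'(\gamma(K_t))}\,f'^2\le0.\tag{24}$$
By approximation, $f$ is concave for all bodies, which proves (1).

Suppose equality holds, so that $f$ is affine. If $f$ is constant, then equality holds in (1) with $F(a)=a^{1/2}$, which forces $K=L$ by [EM].

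If $f$ is not constant, suppose that (23) is strict at some $K_{t_0}$. By continuity of $\Gamma$ and (24), sufficiently close smooth approximations satisfy $f_j''\le-\delta f_j'^2$ on a fixed interval containing $t_0$, with a fixed $\delta>0$. Then $e^{\delta f_j}$ is concave there, and so is $e^{\delta f}$. This is impossible for a nonconstant affine $f$. Hence $K$ and $L$ are discs of measure at most $a_*$. Such discs do give equality.

**Strips.** An unbounded set allowed in the theorem is a strip. Suppose $K$ is a strip with axis $\mathbb Re$. Replacing $L$ by $L+\mathbb Re$ does not change $(1-t)K+tL$. It strictly increases $\gamma(L)$, unless $L$ is already a parallel strip.

If $L+\mathbb Re=\mathbb R^2$, the left side of (1) is infinite. For parallel strips, (1) is the concavity of $F_2\circ R_1^{-1}$. This function is strictly concave below $R_1(a_*)$ and affine above it. This proves the inequality and the remaining equality cases. ∎

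## 8. Proof of Theorem 2

Constants $c,C>0$ depend only on $n$. As in (24), it suffices to prove $\gamma''\le-\varphi_n(a)\gamma'^2$ for a linear family of smooth bodies with $K=K_0$ of small measure $a$. By Prékopa's theorem we may assume $\gamma'\ne0$. Put
$$p=1-a\gamma''/\gamma'^2,\qquad p_0=1+a\varphi_n(a).$$
We must show that $p\ge p_0$.

Let $\mathbb E$ denote the Gaussian average over $K$, and put $M=\mathbb E|x|^2$ and $V=\operatorname{Var}|x|^2$. Let $M_0,V_0$ be the same quantities for the ball $B$ of radius $R=R_n(a)$. Differentiating $\gamma((1+t)B)$ twice gives
$$p_0(n-M_0)^2=n+M_0-V_0.\tag{25}$$
In particular, $p_0=\frac1n+O(R^2)$.

The divergence theorem gives $M<n$. Rescale $t$ so that $\gamma'=a(n-M)$. For an even source $g$ with $\mathbb Eg=n-M$, write the function in (2) as $u=|x|^2/2+v$. Then $\mathbb E\mathcal Lv=0$, that is, $\mathbb E\Delta v=\mathbb E\langle x,\nabla v\rangle$. So (2) becomes
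$$p(n-M)^2\ge n+M-\operatorname{Var}g+4\,\mathbb E\langle x,\nabla v\rangle+\mathbb E\|\nabla^2v\|_{\rm HS}^2+\mathbb E|\nabla v|^2.\tag{26}$$

**First source: $g$ constant.** As in [EM, L], apply the Poincaré inequality to the odd functions $\partial_iv$ and complete the square in (26). This gives
$$p\ge\frac1{n-M}\ge\frac1n+\frac M{n^2}.$$
So we are done unless $M\le CR^2$, which we now assume.

The Gaussian density is comparable to a constant on $K'=K\cap B_2^n$, so the Lebesgue average of $|x|^2$ over $K'$ is at most $CR^2$. The circumradius of a body is at most $C$ times the square root of this average. Thus $K'\subset CRB_2^n$, and for small $R$ convexity gives $K=K'$. Since $K$ has volume at least $cR^n$, we obtain
$$cRB_2^n\subset K\subset CRB_2^n.\tag{27}$$

**Second source: $g=n-|x|^2$.** Now $\mathcal Lv=0$ and $\operatorname{Var}g=V$. Let $\rho$ be the radial function of $K$, and put $\delta^2=\int_{S^{n-1}}(\rho/R-1)^2$. Using $\gamma(K)=\gamma(B)$ and (27), and integrating along rays, we get
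$$M-M_0=\frac1a\int_{K\triangle B}\big||x|^2-R^2\big|\,d\gamma\ge cR^2\delta^2.$$
The same identity for $|x|^4$ gives $|V-V_0|\le CR^2(M-M_0)$.

Let $\gamma_{\partial K}$ be surface measure weighted by the Gaussian density. Since $\mathcal Lv=0$,
$$\int_K\langle x,\nabla v\rangle\,d\gamma=\frac12\int_{\partial K}(|x|^2-R^2)\,\partial_\nu v\,d\gamma_{\partial K}.$$
By (27), the trace and Poincaré inequalities hold on $K/R$ with uniform constants. As $\nabla v$ is odd,
$$\int_{\partial K}|\nabla v|^2\le CR^{n+1}\,\mathbb E\|\nabla^2v\|_{\rm HS}^2.$$
Also by (27), $\int_{\partial K}(|x|^2-R^2)^2\le CR^{n+3}\delta^2$. Since $a\ge cR^n$, Cauchy–Schwarz gives
$$|\mathbb E\langle x,\nabla v\rangle|\le CR^2\delta\,\big(\mathbb E\|\nabla^2v\|_{\rm HS}^2\big)^{1/2}.$$
The terms of (26) involving $v$ therefore sum to at least $-CR^4\delta^2\ge-CR^2(M-M_0)$. For small $R$, (25) and (26) now give
$$p(n-M)^2\ge p_0(n-M_0)^2+(1-CR^2)(M-M_0)\ge p_0(n-M)^2.$$
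Hence $p\ge p_0$. ∎
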